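\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\p{\partial}
\def\tO{\widetilde O}
\def\J{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\m{\mathfrak m}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Stability of Multi-spot Steady States in Planar Keller--Segel Models with Logistic Growth: Boundary Curvature and the Instability Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under strong chemotaxis, the fully parabolic Keller--Segel system with logistic growth in a smooth bounded domain $\Omega\subset\R^2$ has steady states made of finitely many spots, located at a critical point of a function $\J$ built from the Neumann Green's function. We determine which of them are stable. At a nondegenerate critical point, a multi-spot state is asymptotically stable if and only if every spot lies on $\p\Omega$, the boundary curvature is nonnegative at every spot, and $\J$ has a local maximum. We also count and locate all unstable eigenvalues. Besides the slow drift modes, each spot at a concave boundary point has a fast oscillatory instability that $\J$ does not detect. The same classification holds for balanced two-species systems.
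\end{abstract}

\section{Introduction and Main Results}

We study the chemotaxis system
\begin{equation}\label{ks}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\lambda u(\bar u-u),&x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\p_{\mathbf n}u=\p_{\mathbf n}v=0,&x\in\p\Omega,\ t>0,
\end{array}\right.
\end{equation}
and, under the same boundary conditions, its two-species version
\begin{equation}\label{two}
u_{jt}=\Delta u_j-\chi_j\nabla\cdot(u_j\nabla v_j)+\lambda_ju_j(\bar u_j-u_j),\qquad
\tau v_{jt}=\Delta v_j-v_j+a_{j1}u_1+a_{j2}u_2,\qquad j=1,2.
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain, $u$ is a cell density, $v$ is a chemical concentration, and all coefficients are positive. Our aim is to decide which concentrated steady states are stable when the chemotactic coefficients are large.

\subsection{Spots in Keller--Segel Models}

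For the model without growth, del Pino and Wei \cite{dPW} constructed steady states that concentrate at interior and boundary points. Kong, Wei and Xu constructed such states for \eqref{ks} in \cite{KWX} and for \eqref{two} in \cite{KWX2}. These are existence results. The simulations in \cite{KWX2} settle on boundary spots when chemotaxis is strong, and no stable interior spot was detected in that regime.

Stability has been studied mainly on intervals. There the single boundary spike of \eqref{ks} is linearly stable for large $\chi$ \cite{KWX1}. Drift, competition and Hopf instabilities have been described by matched asymptotics \cite{KWA,KWW}, prompted by the irregular dynamics found in \cite{PH}; see \cite{CRS} for recent bifurcation results. In the plane, Vel\'azquez \cite{V} formally derived the motion of point masses for a different regularization of the model, and Morse indices of bubbling solutions are known for variational problems such as the Gel'fand equation \cite{GGOS}. The logistic term destroys the variational structure. To our knowledge, no rigorous stability result was available for the planar spots of \eqref{ks} or \eqref{two}.

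Put
\[
a=\lambda\bar u,\qquad \e^2=\frac{8}{3\chi\bar u},\qquad L=\log\frac1\e,\qquad \mu=\frac{3a\e^2}{8}.
\]
After multiplying $u$ and $v$ by $\chi$, system \eqref{ks} reads
\begin{equation}\label{P}
u_t=\nabla\cdot(\nabla u-u\nabla v)+f(u),\qquad \tau v_t=\Delta v-v+u,\qquad f(u)=au-\mu u^2 .
\end{equation}
We fix $a,\tau>0$ and let $\e\to0$. Let $\xi=(\xi_1,\dots,\xi_m)$ consist of distinct points of $\overline\Omega$. Steady states $(u_\e,v_\e)$ of \eqref{P} form a \emph{spot family at $\xi$} if there are points $\xi_k^\e\to\xi_k$, lying on $\p\Omega$ when $\xi_k$ does, such that
\begin{equation}\label{spot}
C^{-1}\e^2\delta^{-4}\le u_\e\le C\e^2\delta^{-4},\qquad \delta(x):=\e+\min_k|x-\xi_k^\e|.
\end{equation}
This says that $u_\e$ is comparable to a sum of Liouville bubbles of width $\e$.

If $\xi_k\in\Omega$, set $M_k=8\pi$ and $\kappa_k=0$. If $\xi_k\in\p\Omega$, set $M_k=4\pi$ and let $\kappa_k$ be the curvature of $\p\Omega$ at $\xi_k$, with the sign that makes it positive for a disc. Write the Neumann Green's function of $1-\Delta$ as $G(x,\xi_k)=-\frac4{M_k}\log|x-\xi_k|+H(x,\xi_k)$, and define
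\[
\J(\xi)=\frac12\sum_kM_k^2H(\xi_k,\xi_k)+\frac12\sum_{k\ne l}M_kM_lG(\xi_k,\xi_l).
\]
Up to a constant factor, this is the function used in \cite{dPW,KWX,KWX2}. Boundary points vary along $\p\Omega$, parametrized by arclength. We write $\J''$ for the Hessian and $\mathsf M$ for the diagonal matrix with entry $M_k$ on the coordinates of $\xi_k$. Let $\cL$ be the linearization of \eqref{P} at $(u_\e,v_\e)$. Stability and instability refer to the nonlinear flow on pairs in $W^{2,4}(\Omega)^2$ satisfying the Neumann conditions.

\begin{Theorem}\label{main}
Let $a,\tau>0$ and let $(u_\e,v_\e)$ be a spot family at $\xi$. Then $\xi$ is a critical point of $\J$, and the following hold for all small $\e$.
\begin{enumerate}
\item[(i)] If some $\xi_k$ lies in $\Omega$, or some $\kappa_k$ is negative, or $\J''(\xi)$ has a positive eigenvalue, then $(u_\e,v_\e)$ is unstable.
\item[(ii)] Suppose that $\J''(\xi)$ is invertible. Then $\cL$ has no spectrum on the imaginary axis. Counted with algebraic multiplicity, its eigenvalues in $\{\Re\Lambda>0\}$ are exactly the following: one eigenvalue
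\begin{equation}\label{slow}
\Lambda=\frac{\nu+o(1)}{2\tau L}
\end{equation}
for each positive eigenvalue $\nu$ of $\mathsf M^{-1}\J''(\xi)$, and one conjugate pair with
\begin{equation}\label{fast}
\Re\Lambda=\frac{|\kappa_k|+o(1)}{\e L},\qquad \Im\Lambda=\pm\frac{2\sqrt a+o(1)}{\e\sqrt L}
\end{equation}
for each $k$ with $\kappa_k<0$.
\item[(iii)] Suppose that $\J''(\xi)$ is invertible. Then $(u_\e,v_\e)$ is stable if and only if all $\xi_k$ lie on $\p\Omega$, all $\kappa_k$ are nonnegative, and $\xi$ is a local maximum of $\J$. In that case it is exponentially asymptotically stable.
\end{enumerate}
\end{Theorem}

No symmetry and no smallness of $a$ or $\tau$ is assumed. For two species we impose the following conditions, with $a_{jl},\lambda_j,\bar u_j$ fixed:
\begin{itemize}
\item[(H1)] $a_{jl}>0$ and $a_{11}a_{22}>a_{12}a_{21}$;
\item[(H2)] $\lambda_j\bar u_j=a$ and $\chi_j(a_{j1}\bar u_1+a_{j2}\bar u_2)=8/(3\e^2)$ for $j=1,2$.
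\end{itemize}

\begin{Theorem}\label{twothm}
Assume (H1) and (H2), and let $(u_\e,v_\e)$ be a spot family. Then $u_j=\frac38\e^2\bar u_ju_\e$, $v_j=v_\e/\chi_j$ is a steady state of \eqref{two}. All conclusions of Theorem \ref{main} hold for it, with all four components perturbed independently.
\end{Theorem}

The existence of spots at nondegenerate critical points for small $a$ goes back to \cite{KWX}. Since we need the two-sided bound \eqref{spot}, we give a separate construction in Appendix \ref{app}.

\begin{Theorem}\label{exist}
For every nondegenerate critical point $\xi$ of $\J$ there is $a_0>0$ such that a spot family at $\xi$ exists whenever $0<a<a_0$. In particular, some strictly convex domains carry a stable spot, and some domains carry a spot that is unstable although it sits at a nondegenerate local maximum of $\J$.
\end{Theorem}

The main step is a reduction of the eigenvalue problem to a matrix, valid uniformly from $\Lambda=0$ to frequencies beyond $\e^{-1}$. It shows that the width of the $k$-th spot is governed by the function
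\begin{equation}\label{disp}
\mathcal D_k(\Lambda)=2a+\kappa_k^\e\,\e\Lambda+\e^2\Lambda^2q(\Lambda),\qquad
q(\Lambda)=\log\frac{2}{\e\sqrt\Lambda}+\tau-\gamma_E-\frac12 .
\end{equation}
Here $\kappa^\e_k$ is the curvature at $\xi_k^\e$ (zero for interior spots), $\gamma_E$ is Euler's constant, and branches are principal. Thus mass and width form an oscillator. Logistic growth supplies the restoring force, and curvature supplies a friction of either sign. When the curvature vanishes, the imaginary part of the logarithm still damps the oscillation.

Two ingredients of \eqref{disp} have precedents. A logarithmic relation between mass and scale governs chemotactic collapse \cite{HV,RS,DPDMW}, and the boundary curvature enters the mass expansion of boundary bubbles for the mean field equation \cite{AHW}. We also use the symmetrization of Senba and Suzuki \cite{SS}, the classical description of the linearized Liouville operator by spherical harmonics, and Grushin's reduction \cite{SZ}.

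\section{The Profile of Spots and Pohozaev Identities}

We drop the subscript $\e$ on $u$ and $v$. The notation $X\lesssim Y$ means $|X|\le CY$, and $X=\tO(Y)$ means $|X|\le CL^CY$, with $C$ independent of $\e$ and of the spectral parameter. The norm of $L^2(\Omega,u\,dx)$ is $\|\cdot\|$. By \eqref{spot}, $\|\delta\|=\tO(\e)$, and any region where $\delta$ is bounded below carries mass $O(\e^2)$.

Near each spot we use a coordinate $z$, $|z|<4r_0$, centered at $\xi^\e_k$, with $dx=K\,dz$. The constant $r_0$ is small, so that the charts are disjoint. For an interior spot, $z=x-\xi_k^\e$. For a boundary spot we take a conformal chart on the half-disc $\{z_2\ge0\}$, depending smoothly on its center. Composing with a real cubic polynomial, we arrange that $K(z_1,0)=1+O(|z_1|^3)$. We extend $K$ and all functions evenly in $z_2$, so that Neumann problems become equations on the full disc, with $\Delta_x=K^{-1}\Delta_z$. The formula for geodesic curvature gives $\p_2\log K(0,0^+)=-2\kappa_k^\e$. Hence $K$ and $\p_1K$ are Lipschitz, and
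\begin{equation}\label{K}
z\cdot\nabla\log K=-2\kappa_k^\e|z_2|+O(|z|^2),\qquad \p_1\log K=\mathrm{const}\,|z_2|+O(|z|^2).
\end{equation}
From now on the indices $i,j$ range over $\{1,2\}$ in an interior chart and over $\{1\}$ in a boundary chart. Let $D=D_k=\{|z|<3r_0\}$. Let $\eta=\eta_k$ be a radial cutoff, equal to $1$ for $|z|\le r_0$ and supported in $|z|\le2r_0$. An integral without a domain is taken in $z$ over the full disc or plane, with derivatives in $z$. Thus $\int_\Omega F=\frac{M_k}{8\pi}\int KF$ for $F$ supported in the $k$-th chart.

Let $N=-\frac1{2\pi}\log|z|$. The kernel $(\eta(z)z-\eta(z')z')\cdot\nabla N(z-z')$ is bounded, and equals $-1/2\pi$ for $|z|,|z'|\le r_0$. So for $\sigma,\sigma'$ supported in $D$,
\begin{equation}\label{sym}
\int\eta\,z\cdot(\sigma\nabla N*\sigma'+\sigma'\nabla N*\sigma)=-\frac1{2\pi}\int\sigma\int\sigma'
+O\Big(\int|\sigma|\int_{|z|>r_0}|\sigma'|+\int|\sigma'|\int_{|z|>r_0}|\sigma|\Big).
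\end{equation}
If $z$ is replaced by a constant vector, the same formula holds without the main term.

The bubble and its kernel functions are
\[
U=\frac{8\e^2}{(\e^2+|z|^2)^2},\qquad Z_0=\frac{|z|^2-\e^2}{|z|^2+\e^2},\qquad Z_i=\frac{2\e z_i}{\e^2+|z|^2}.
\]
Each of $Z_0,Z_1,Z_2$ solves $-\Delta Z=UZ$. They are orthogonal in $L^2(\R^2,U\,dz)$, with squared norm $8\pi/3$. We write $\|\cdot\|_U$ for this norm, $\Pi$ for the orthogonal projection onto their span, and $c\cdot Z=\sum_ic_iZ_i$. Note that $\p_iU=-\frac2\e UZ_i$ and $\e\p_\e U=2UZ_0$. If $U^d$ is the bubble of width $d\e$, direct integration gives
\begin{equation}\label{ints}
\int f(U^d)=8\pi a(1-d^{-2}),\qquad \int f'(U)UZ_0=8\pi a,\qquad \int UZ_0|z_2|=4\pi\e .
\end{equation}
Finally put $\cK h=N*(Uh)-N*(Uh)(0)$. By the Cauchy--Schwarz inequality, $\cK h\lesssim\|h\|_U\log(2+|z|/\e)$.

\begin{Lemma}\label{sphere}
The map $(h,t,c)\mapsto h-\cK h-t-c\cdot Z$, where $\Pi h=0$ and $t,c$ are constants, is an isomorphism onto $L^2(U\,dz)$, with bounds independent of $\e$. In a boundary chart this is understood for even functions. Moreover, $h-\cK h$ is constant if $h=\Pi h$.
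\end{Lemma}
\begin{proof}
Under stereographic projection, $U\,dz$ is twice the area element of the unit sphere. A spherical harmonic $Y$ of degree $l\ge1$ satisfies $\cK Y=\frac{2}{l(l+1)}Y+\mathrm{const}$, and $Z_0,Z_1,Z_2$ span degree one. Also $\cK1=\log U+\mathrm{const}=2\log(1-Z_0)+\mathrm{const}$. In terms of the Legendre polynomials $P_l=P_l(-Z_0)$,
\begin{equation}\label{leg}
\cK1=\mathrm{const}+3P_1-\tfrac53P_2+\cdots .
\end{equation}
So the degree one part of the image determines $c$ and the mean of $h$. The degrees $l\ge2$ then determine the rest of $h$, and degree zero determines $t$. The bounds are invariant under scaling.
\end{proof}

We call $\{|z|<\e\}$ the \emph{core} of a spot.

\begin{Lemma}\label{hardy}
Suppose that on each core some average of $\zeta\in H^1(\Omega)$, with a weight between two fixed positive constants, vanishes. Then $\int_\Omega\delta^{-6}|\zeta|^2\lesssim\int_\Omega\delta^{-4}|\nabla\zeta|^2$. In particular $\|\zeta/\delta\|\lesssim\|\nabla\zeta\|$.
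\end{Lemma}
\begin{proof}
The Poincar\'e and trace inequalities control $\zeta$ on the core and on its boundary. Integrating $\p_r(r^{-4}|\zeta|^2)\le-3r^{-5}|\zeta|^2+r^{-3}|\p_r\zeta|^2$ in $r>\e$ and in the angle gives the estimate on $D$. The Poincar\'e inequality on the connected complement of the discs $\{|z|\le r_0\}$ gives the rest.
\end{proof}

Next we express the derivatives of $\J$ as local integrals. In the $k$-th chart let $A=K-\Delta$ and
\[
T_{ki}\Psi=A(\eta\p_i\Psi)-\p_i(\eta A\Psi)=-2\nabla\eta\cdot\nabla\p_i\Psi-\Delta\eta\,\p_i\Psi-\p_i\eta\,A\Psi-\eta\Psi\p_iK .
\]
Derivatives of $\Psi$ enter the last expression only on the annulus where $\nabla\eta\ne0$. Define $Q_{ki}(\Psi,\Psi')=\frac{M_k}{8\pi}\int\Psi'T_{ki}\Psi$. For $\Psi,\Psi'\in H^2$, integration by parts gives
\begin{equation}\label{Q}
Q_{ki}(\Psi,\Psi')=\frac{M_k}{8\pi}\int\eta\,(A\Psi'\,\p_i\Psi+A\Psi\,\p_i\Psi').
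\end{equation}
In particular $Q_{ki}$ is symmetric.

\begin{Lemma}\label{force}
Let $V=\sum_lM_lG(\cdot,\xi'_l)$. The function $\J$ is $C^2$. If the charts are centered at the points $\xi'_l$, then
\[
\p_{ki}\J(\xi')=\tfrac12Q_{ki}(V,V),\qquad \p_{lj}\p_{ki}\J(\xi')=Q_{ki}(V,\p_{lj}V),
\]
where $\p_{lj}$ is the derivative in the $j$-th coordinate of $\xi'_l$.
\end{Lemma}
\begin{proof}
Keep the charts fixed and let $\xi'$ vary near their centers. Replace each point mass by a translate in $z$ of a narrow radial mollifier of the same mass. Call the resulting density $\sigma$ and its potential $V_\sigma$. By \eqref{Q},
\[
\p_{ki}\,\frac12\int_\Omega\sigma V_\sigma=\frac{M_k}{8\pi}\int\eta K\sigma\,\p_iV_\sigma=\frac12Q_{ki}(V_\sigma,V_\sigma).
\]
In a chart, $G$ differs from $N(z-z')$, plus the reflected term at the boundary, by a continuous function. Hence, as the mollifier shrinks, $\frac12\int_\Omega\sigma V_\sigma$ minus a divergent constant converges locally uniformly to $\J(\xi')-\sum_lM_l\log K(\xi'_l)$. The right side converges locally uniformly to $\frac12Q_{ki}(V,V)$, which is therefore the derivative of this limit.

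The map $\xi'\mapsto V$ is $C^1$ into $L^p$ for $p<2$, continuous into $L^p$ for $p<\infty$, and smooth on the annuli. So we may differentiate once more and use the symmetry of $Q_{ki}$. At the centers, the first two tangential derivatives of $\log K$ vanish, and $z_1$ agrees with arclength to third order.
\end{proof}

The next lemma is an analogue of Earnshaw's theorem in electrostatics.

\begin{Lemma}\label{earn}
If $\xi_k\in\Omega$, then $\Delta_{\xi_k}\J>0$.
\end{Lemma}
\begin{proof}
Let $G_*$ be the Green's function of $1-\Delta$ on $\R^2$. For $\sigma\in C_c^\infty(\Omega)$,
\[
\langle\sigma,G\sigma\rangle=\sup_{\psi\in H^1(\Omega)}\int_\Omega(2\sigma\psi-|\nabla\psi|^2-\psi^2)\ge\langle\sigma,G_*\sigma\rangle,
\]
as one sees by taking $\psi=G_*\sigma$. Thus $H_*=G-G_*$ is a smooth, symmetric, positive semidefinite kernel on $\Omega\times\Omega$, and $\Delta_xH_*=H_*$. It follows that
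\[
\Delta[H_*(x,x)]=2H_*(x,x)+2(\nabla_x\cdot\nabla_yH_*)(x,x)\ge2H_*(x,x).
\]
If $H_*(x,x)=0$, then $H_*(\cdot,x)\equiv0$, which contradicts $\int_\Omega G(\cdot,x)=1>\int_\Omega G_*(\cdot,x)$. Finally, $H(x,x)-H_*(x,x)$ is constant in $\Omega$, and $\Delta_{\xi_k}G(\xi_k,\xi_l)=G(\xi_k,\xi_l)>0$ for $l\ne k$.
\end{proof}

For a spot family define
\[
W=\log(u/\e^2)-v,\qquad \rho=Ku,\qquad \Gamma=\log\rho-N*(\rho1_D),
\]
the last two in each chart. The first stationary equation becomes $-\nabla\cdot(u\nabla W)=f(u)$. Below, $V$ is taken at $\xi^\e$.

\begin{Lemma}\label{profile}
After moving the points $\xi^\e_k$ by $O(\e)$, we have $W=O(1)$ and $\nabla W=\tO(\delta)$ in $\Omega$, and $\rho=U(1+\tO(\delta))$ in each $D$. On the support of $\eta$,
\[
\nabla v=\nabla\log U+O(1)+\tO(\e/\delta),\qquad z\cdot\nabla\Gamma=-2\kappa^\e_k|z_2|+\tO(\delta^2).
\]
Moreover $T_{ki}(v-V)\to0$ in $L^4$, and $\nabla\J(\xi^\e)=O(\e^{1/2})$.
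\end{Lemma}
\begin{proof}
\emph{Step 1: the flux.} From $v=Gu$ and \eqref{spot} we get $v\lesssim1+|\log\delta|$ and $\nabla v\lesssim1/\delta$. Local estimates for the equation of $u$ on balls of radius comparable to $\delta$ give $\nabla u\lesssim u/\delta$. Let $W_k=O(L)$ be the core averages of $W$. Test the equation of $W$ with $W-\sum W_k\eta_k$. Since $f(u)\lesssim u$, Lemma \ref{hardy} gives $\|\nabla W\|\lesssim\|\delta\|+\e L=\tO(\e)$. So the mean of $|\nabla W|^2$ on such a ball is $\tO(\delta^2)$. Local estimates for $\Delta W+\nabla\log u\cdot\nabla W=O(1)$ now give $\nabla W=\tO(\delta)$.

\emph{Step 2: the mass.} The function $S=v-N*(\rho1_D)$ is bounded on $\p D$ and solves $\Delta S=Kv$ in $D$. The right side is $O(L)$ and is bounded in $L^4$. Hence $S=O(1)$, and on the support of $\eta$ we have $\nabla S=O(1)$ and $\nabla S-\nabla S(0)=\tO(\delta)$. Note that $\Gamma=\log K+W+S+2\log\e$.

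The identity $\int\p_i(\eta\rho)=0$ and \eqref{sym} give $\int\eta\rho\,\p_i\Gamma=O(\e^2)$, whence $\p_iS(0)=\tO(\e)$. In a boundary chart $\p_2S(0)=0$ by evenness. So $\nabla\Gamma=\nabla\log K+\tO(\delta)$, and \eqref{K} gives the formula for $z\cdot\nabla\Gamma$.

Let $M=\int_D\rho$. From $\int\nabla\cdot(z\eta\rho)=0$ and \eqref{sym} we get $2M-M^2/4\pi=\tO(\e)$, so $M=8\pi+\tO(\e)$. Therefore $v=-\frac M{2\pi}\log\delta+O(1)=-4\log\delta+O(1)$, and $W=O(1)$.

\emph{Step 3: the profile.} Along subsequences, $\e^2\rho(\e y)$ converges locally uniformly to an integrable solution of $-\Delta\log U_\infty=U_\infty$. By \cite{CL}, every such solution is a translated and dilated bubble. In a boundary chart it is even, hence centered on the axis. Consider the conditions
\[
\Pi w=0,\qquad w:=\rho1_D/U^d-1,
\]
with $\Pi$ taken at width $d\e$, as equations for $d$ and for a shift of the center measured in units of $\e$. They converge locally uniformly to equations with a nondegenerate zero at the parameters of $U_\infty$. By the Brouwer degree we can therefore impose them, with $d$ bounded above and below and $\|w\|_U\to0$. Steps 1 and 2 apply equally to the new centers. For the moment $U$ and $\cK$ also refer to width $d\e$.

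In $D$ the function $1+w$ lies between positive constants, and $\log(1+w)=\cK w+t+\tO(\delta)$ for a constant $t$. Averaging over the core gives $t\lesssim\|w\|_U+\tO(\e)$. Hence $w\lesssim\|w\|_U\log(2+|z|/\e)+\tO(\delta)$ in $D$. We now use $\log(1+w)=w+O(w^2)$. The exterior of $D$ contributes only $\tO(\e)$ to the norm, so
\[
\|w-\cK w-t\|_U\lesssim\|w\|_U^2+\tO(\e).
\]
Lemma \ref{sphere} gives $\|w\|_U=\tO(\e)$, and thus $w=\tO(\delta)$ in $D$. Next, $\int\eta Kf(u)=\int u\nabla W\cdot\nabla\eta=\tO(\e^2)$. By \eqref{ints}, $d=1+\tO(\e)$, so we may replace $d$ by $1$. The formula for $\nabla v$ follows from $\nabla v-\nabla\log U=\nabla S+\nabla N*(\rho1_D-U)$.

\emph{Step 4: the location.} For $F\in L^2(\Omega)$ we have $\|GF\|_{C^{1/2}}\lesssim\|F\|_{L^2}$. By duality $\|v-V\|_{L^2}=O(\e^{1/2})$. Local estimates give the same bound in $W^{2,4}$ on the annuli. As $v$ and $V$ are bounded in every $L^p$, $p<\infty$, the function $T_{ki}(v-V)$ is $O(\e^{1/2})$ in $L^2$ and $o(1)$ in $L^4$. Finally, $0=\int\p_i(\eta\rho)=\int\eta\rho\,\p_iv+\tO(\e)$ and $\rho=Av$. So $Q_{ki}(v,v)=\tO(\e)$ by \eqref{Q}, and Lemma \ref{force} gives $\nabla\J(\xi^\e)=O(\e^{1/2})$.
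\end{proof}

\section{Linear Theory}

To cover two species as well, we fix $s\in(0,1]$ and consider
\[
\cL_s(\varphi,\psi)=\big(\nabla\cdot(\nabla\varphi-\varphi\nabla v-u\nabla\psi)+f'(u)\varphi,\ \tau^{-1}(\Delta\psi-\psi+s\varphi)\big),
\]
so that $\cL=\cL_1$. Throughout,
\[
\Re\Lambda\ge0,\qquad R=(1+|\Lambda|)^{-1/2},\qquad \theta=\e/R .
\]
We substitute $\varphi=u(g+\psi)$. The flux in the first component becomes $\mathbf j=u\nabla g+u(g+\psi)\nabla W$. Let $\Phi_k=(\pi\e^2K)^{-1}1_{\{|z|<\e\}}$ in the $k$-th chart. We study the Neumann problem
\begin{equation}\label{proj}
\left\{\begin{aligned}
&(\Lambda-f'(u))\,u(g+\psi)-\nabla\cdot\mathbf j=\sum_kb_k\Phi_k,\\
&(1+\tau\Lambda-\Delta)\psi=s\,uh,\qquad h:=g+\psi+\sum_k\eta_k\,c_k\cdot Z,
\end{aligned}\right.
\end{equation}
with constant multipliers $b_k$ and $c_k=(c_{ki})$. For $b=0$ and $c=0$ this is the eigenvalue problem for $\cL_s$. By the equation of $W$, the first line of \eqref{proj} is
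\begin{equation}\label{uform}
(\Lambda+\mu u)u(g+\psi)-\nabla\cdot(u\nabla g)-u\nabla W\cdot\nabla(g+\psi)=\sum_kb_k\Phi_k .
\end{equation}
The weight $\omega=ue^W$ is comparable to $u$, and it turns this equation into
\begin{equation}\label{wform}
\cP g:=-\omega^{-1}\nabla\cdot(\omega\nabla g)+(\Lambda+\mu u)g=\nabla W\cdot\nabla\psi-(\Lambda+\mu u)\psi+\sum_kb_k\Phi_k/u .
\end{equation}
The destabilizing term $a\varphi$ has disappeared. This is why we need no smallness of $a$.

\begin{Lemma}\label{scalar}
Let $\cP\zeta=F+\sum b_k\Phi_k/u$ with $\p_{\mathbf n}\zeta=0$. Let $\zeta_k$ be the average of $\zeta$ with weight $e^W\Phi_k$. Then
\[
\|\nabla\zeta\|+R^{-1}\Big\|\zeta-\sum\zeta_k\eta_k\Big\|\lesssim\|\delta F\|+\tO(\e R^{-2})\sum|\zeta_k|.
\]
\end{Lemma}
\begin{proof}
Let $\zeta'=\zeta-\sum\zeta_k\eta_k$, and note that $\cP\eta_k=O(R^{-2})$. Test the equation of $\zeta'$ with $\omega\overline{\zeta'}$. The multipliers drop out. Since $\Re\Lambda\ge0$, the modulus of the left side controls $\|\nabla\zeta'\|^2+|\Lambda|\|\zeta'\|^2$. Now apply Lemma \ref{hardy} and $\|\delta\|=\tO(\e)$.
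\end{proof}

Let $G_\Lambda$ be the Neumann inverse of $1+\tau\Lambda-\Delta$. Its kernel is symmetric and satisfies
\begin{equation}\label{green}
|G_\Lambda(x,x')|+|x-x'||\nabla_xG_\Lambda(x,x')|\lesssim\Big(1+\log_+\frac R{|x-x'|}\Big)e^{-|x-x'|/(CR)} .
\end{equation}
This standard bound follows from the Gaussian estimates for the Neumann heat kernel at complex times \cite[Chapters 6 and 7]{O}, together with local gradient estimates. In the $k$-th chart set
\[
h_k=\rho h1_D/U,\qquad \m_k=\int Uh_k,\qquad \Xi=\psi-sN*(Uh_k).
\]
By the Cauchy--Schwarz inequality, $\psi$ and $\Xi$ are $\tO(\|h\|)$ in $\Omega$ and $D$ respectively. Also $\Delta\Xi=K(1+\tau\Lambda)\psi$ in $D$. Testing the equation of $\psi$ with $\bar\psi$, and using the gradient estimate for $\Xi$ on balls of radius $r_0R$, we obtain
\begin{equation}\label{pot}
\|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^2(\Omega)}=\tO(\|h\|),\qquad \nabla\Xi=\tO(\|h\|/R)\quad\text{on the support of }\eta.
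\end{equation}

\begin{Lemma}\label{large}
Every eigenvalue of $\cL_s$ with $\Re\Lambda\ge0$ satisfies $\Lambda=\tO(\e^{-1})$.
\end{Lemma}
\begin{proof}
Assume $|\Lambda|\ge\e^{-1}$ and normalize the eigenfunction by $\|h\|=1$. Since $\delta^2u\lesssim1$, \eqref{pot} gives $\|\nabla W\cdot\nabla\psi\|=\tO(1)$. Testing \eqref{wform} with $\omega\bar g$ gives $\|g\|\lesssim\|\psi\|+\tO(\e)$. Hence $\|g\|=\tO(1)$ and $\|\psi\|\gtrsim1$. As $u\lesssim\e^{-2}$,
\begin{equation}\label{Y}
Y:=\int_\Omega|\psi|^2\gtrsim\e^2 .
\end{equation}
Testing the first eigenvalue equation with $\eta_k$ gives $\Lambda\int\eta\rho h=O(1)$, so $\m_k=O(\e)$.

We claim that $\int_\Omega u\bar h\,G(uh)\le1+\tO(\e)$. By the estimates for $\Xi$ with $\Lambda=0$ and $s=1$, and since $\m_k=O(\e)$, this integral equals $\sum_k\frac{M_k}{8\pi}\int U\bar h_k\,N*(Uh_k)+\tO(\e)$. Let $h_k^\sharp=(\rho/U)^{1/2}h1_D$. Then $\int U|h_k-h_k^\sharp|=\tO(\e)$, and the potentials of $Uh_k$ and $Uh_k^\sharp$ are $\tO(1)$ on $D$. So we may replace $h_k$ by $h_k^\sharp$, whose mean is $\tO(\e)$. On functions of mean zero the quadratic form of $\cK$ is at most $\|\cdot\|_U^2$, by the proof of Lemma \ref{sphere}. Since $\sum\frac{M_k}{8\pi}\|h_k^\sharp\|_U^2\le1$, the claim follows.

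Let $X=\int_\Omega(|\nabla\psi|^2+|\psi|^2)$. Then $s\int_\Omega uh\bar\psi=X+\tau\Lambda Y$, and
\[
X+2\tau Y\Re\Lambda=2s\Re\int_\Omega uh\bar\psi-X\le s^2\int_\Omega u\bar h\,G(uh)\le s^2+\tO(\e).
\]
Since $g=h-\psi$, it follows that
\[
\Re\Big(\Lambda\int_\Omega uh\bar g\Big)=\Big(1-\frac{X+2\tau Y\Re\Lambda}s\Big)\Re\Lambda+\frac\tau s|\Lambda|^2Y\ge\tau|\Lambda|^2Y-\tO(\e|\Lambda|).
\]
Testing \eqref{uform} with $\bar g$ now yields $\tau|\Lambda|^2Y+\|\nabla g\|^2=\tO(\e|\Lambda|+\|\nabla g\|+1)$. By \eqref{Y}, $\e^2|\Lambda|^2=\tO(\e|\Lambda|+1)$.
\end{proof}

Fix $C_*$ such that these eigenvalues satisfy $|\Lambda|<L^{C_*}/\e$. From now on $\Lambda$ lies in
\[
\Sigma=\{\Re\Lambda\ge0,\ |\Lambda|\le L^{C_*}/\e\},\qquad\text{where}\quad \e R^{-2}=\tO(1),\quad \e\le\theta=\tO(\e^{1/2}).
\]

\begin{Lemma}\label{crude}
Consider a solution of \eqref{proj} with $s=1$ or $c=0$, and put $n=\|h\|+|c|$. Then $\|\nabla g\|=\tO(\e R^{-2})n$. Moreover, for suitable constants $t_k$,
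\begin{gather}
\|\delta h\|+|c|+\|h_k-s\cK h_k-t_k-c_k\cdot Z\|_U=\tO(\theta)n,\label{c1}\\
b_k=\Lambda\m_k-\int f'(U)Uh_k+\tO(\theta)n.\label{c2}
\end{gather}
In particular, the integral of $u|h|$ over a region where $\delta$ is bounded below is $\tO(\e\theta)n$.
\end{Lemma}
\begin{proof}
By \eqref{pot} and the definition of $h$, the core averages $g_k$ of $g$ are $\tO(n)$. Since $\delta^4u\lesssim\e^2$, we have $\|\delta\nabla W\cdot\nabla\psi\|=\tO(\e)n$. Lemma \ref{scalar} applied to \eqref{wform} gives the bound on $\nabla g$, and also $\|g-\sum g_k\eta_k\|=\tO(\theta)n$. Thus $h$ is the sum of a function that is $\tO(n)$ pointwise and a function of norm $\tO(\theta)n$. This bounds $\|\delta h\|$ and proves the last assertion.

In $D$ we have $h_k=h(1+\tO(\delta))$ and $\psi=s\cK h_k+\psi(0)+\tO(\delta/R)n$. This bounds the third term of \eqref{c1}, with $t_k=g_k+\psi(0)$; the exterior of $D$ contributes $\tO(\e)n$. For $s=1$, Lemma \ref{sphere} then bounds $c$.

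Testing \eqref{proj} with $\eta_k$ gives
\[
b_k=\int\eta(\Lambda-f'(u))\rho\,(h-\eta\,c_k\cdot Z)+\int\mathbf j\cdot\nabla\eta .
\]
The last integral is $\tO(\theta^2)n$. Also $\int\eta\rho h=\m_k+\tO(\e\theta)n$, and $\int\eta^2\rho Z_i=\tO(\e)$ by parity. Since $\e\Lambda=\tO(1)$ and $f'(u)=f'(U)+\tO(\delta)$, we obtain \eqref{c2}.
\end{proof}

\begin{Lemma}\label{grushin}
Let $s=1$ and $\Lambda\in\Sigma$. For any complex data $\alpha=(\alpha_k)$ and $\beta=(\beta_{ki})$, problem \eqref{proj} has a unique solution $(g,\psi,b,c)$ with $\Pi h_k=\alpha_kZ_0+\beta_k\cdot Z$ for all $k$. It satisfies $n\lesssim|\alpha|+|\beta|$ and
\begin{equation}\label{exp}
\|h_k-\alpha_kZ_0-\beta_k\cdot Z\|_U+\|\psi-\psi_0\|_{L^\infty}=\tO(\theta)n,\qquad \psi_0:=\sum_k\eta_k\big(\alpha_k(Z_0-1)+\beta_k\cdot Z\big).
\end{equation}
The matrix $\mathbb E(\Lambda):(\alpha,\beta)\mapsto\big(-\frac{b_k}{4\pi},\frac{4M_k}{3\e^2}c_k\big)$ is holomorphic near $\Sigma$. The eigenvalues of $\cL$ in $\Sigma$ are the zeros of $\det\mathbb E$, and the multiplicities agree.
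\end{Lemma}
\begin{proof}
For any solution, \eqref{c1} and Lemma \ref{sphere} give the first bound in \eqref{exp}. Since $n\lesssim\sum\|h_k\|_U+\|\delta h\|+|c|$, we get $n\lesssim|\alpha|+|\beta|$. Next,
\[
(1+\tau\Lambda-\Delta)(\psi-\psi_0)=uh'-(1+\tau\Lambda)\psi_0+O(\e n),\qquad\text{with }\|h'\|=\tO(\theta)n .
\]
As $\psi_0\lesssim\e n/\delta$, estimate \eqref{green} gives the second bound.

For fixed $\e$, the problem is a compact perturbation of two scalar Neumann problems, bordered by equally many multipliers and constraints. It is therefore Fredholm of index zero. The estimate shows that it is injective, so it is invertible. The unbordered operator is $\Lambda-\cL$ composed with isomorphisms independent of $\Lambda$. The last assertion is now the Schur complement formula for a well-posed Grushin problem; see \cite{SZ}.
\end{proof}

\section{The Reduced Eigenvalue Problem}

In this section we compute $\mathbb E$. We consider the solution given by Lemma \ref{grushin} and work in the $k$-th chart, with $r=|z|$.

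\subsection{Oscillation of Mass and Width}

\begin{Lemma}\label{mass}
Uniformly in $\Lambda\in\Sigma$,
\begin{equation}\label{mk}
\m_k=-4\pi\big(\kappa_k^\e\e+\e^2\Lambda q(\Lambda)\big)\alpha_k+\tO(\e\theta)n,\qquad -\frac{b_k}{4\pi}=\mathcal D_k(\Lambda)\alpha_k+\tO(\theta)n .
\end{equation}
Here $\Lambda q(\Lambda)$ is understood to be $0$ at $\Lambda=0$.
\end{Lemma}
\begin{proof}
\emph{Step 1: a virial identity.} Expand $\int\nabla\cdot(z\eta\rho h)=0$, using
\[
\log\rho=N*(\rho1_D)+\Gamma,\qquad h=N*(\rho h1_D)+\Xi+g+\eta\,c_k\cdot Z .
\]
By parity and \eqref{c1}, the term with $c_k$ is $\tO(\e\theta)n$. With \eqref{sym} we get
\[
\Big(2-\frac1{2\pi}\int_D\rho\Big)\m_k+\int\eta Uh_k\,z\cdot\nabla\Gamma+\int\eta\rho\,z\cdot\nabla(\Xi+g)=\tO(\e\theta)n .
\]
The coefficient of $\m_k$ is $-2+\tO(\e)$, and $\m_k=\tO(\theta)n$ by \eqref{exp}. We evaluate the second term by Lemma \ref{profile}, \eqref{exp} and \eqref{ints}; its $\beta$ part is odd to leading order. The result is
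\begin{equation}\label{vir}
2\m_k=-8\pi\kappa_k^\e\e\alpha_k+\int\eta\rho\,z\cdot\nabla\Xi+\int\eta\rho\,z\cdot\nabla g+\tO(\e\theta)n .
\end{equation}

\emph{Step 2: the chemical term.} Let $P=4\e^2/(\e^2+r^2)$. Then $\nabla P=-Uz$ and $P(Z_0-1)=-\e^2U$. By \eqref{pot}, replacing $\rho$ by $U$ costs $\tO(\e\theta)n$. We integrate by parts, insert \eqref{exp}, and use parity and $\theta^3=\tO(\e\theta)$. This gives
\begin{equation}\label{IXi}
\int\eta\rho\,z\cdot\nabla\Xi=(1+\tau\Lambda)\int\eta KP\psi+\tO(\e\theta)n=-8\pi\tau\e^2\Lambda\alpha_k+\tO(\e\theta)n .
\end{equation}

\emph{Step 3: an approximation of $g$.} Let $\mathsf K_\nu$ be the modified Bessel functions of the second kind. Put $B=\frac12y^2\mathsf K_2(y)$ with $y=\sqrt\Lambda\,r$, so that $|\arg y|\le\pi/4$; for $\Lambda=0$ put $B=1$. Then
\[
B_{rr}-\frac3rB_r=\Lambda B,\qquad B_r=-\frac{\Lambda r}2\,y\mathsf K_1(y),\qquad |B-1|+|y\mathsf K_1(y)-1|\lesssim|y| .
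\]
Both $B$ and $y\mathsf K_1(y)$ are bounded and decay exponentially in $|y|$. For the operator $\Delta_U=\Delta+\nabla\log U\cdot\nabla$ we compute
\[
(\Delta_U-\Lambda)B=\frac PrB_r=\Lambda(Z_0-1)+O(|\Lambda|\theta),\qquad
(\Delta_U-\Lambda)(z_iB)=-\frac2\e Z_i+O(R^{-1}).
\]
Define
\[
g_0=\sum_k\eta_k\Big(\alpha_k-\frac{\e\Lambda}2\,\beta_k\cdot z\Big)B .
\]
Then $g_0\lesssim ne^{-\delta/(CR)}$ and $\nabla g_0\lesssim n/R$. Since $|\Lambda|\theta=\tO(1/R)$, in each chart we have $(\Delta_U-\Lambda)g_0=\Lambda\psi_0+\tO(n/R)$. By Lemma \ref{profile}, $\nabla\log\omega=\nabla\log U+\tO(1)$. Also $K=1+O(\delta)$ and $\delta|\Lambda|(|g_0|+|\psi_0|)\lesssim n/R$. Hence $\cP g_0=-\Lambda\psi_0+\tO(n/R)$. Subtracting this from \eqref{wform} and using \eqref{exp}, we find
\[
\cP(g-g_0)=\nabla W\cdot\nabla\psi+\tO(n/R)+\sum b_k\Phi_k/u .
\]
By \eqref{c1} and \eqref{exp}, the core averages of $g$ are $\alpha_k+\tO(\theta)n$, and so are those of $g_0$. Lemma \ref{scalar} therefore gives $\|\nabla(g-g_0)\|=\tO(\theta)n$.

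\emph{Step 4: the logarithm.} In the last integral of \eqref{vir} we may now replace $g$ by $g_0$, replace $\rho$ by $U$, and remove the cutoffs, each at a cost $\tO(\e\theta)n$. The $\beta$ part is odd. With $t=\e\sqrt\Lambda$, what remains is $\alpha_k$ times
\[
\int Uz\cdot\nabla B=-8\pi\e^2\Lambda\int_0^\infty\frac{x^3}{(1+x^2)^2}\,tx\,\mathsf K_1(tx)\,dx .
\]
The function $x^3(1+x^2)^{-2}-x^{-1}1_{\{x>1\}}$ has integral $-\frac12$ and a finite first moment. Moreover $\int_1^\infty t\mathsf K_1(tx)\,dx=\mathsf K_0(t)=\log(2/t)-\gamma_E+O(|t|)$. So the last integral equals $\log(2/t)-\gamma_E-\frac12+O(\theta)$.

Together with \eqref{vir} and \eqref{IXi}, this proves the first formula in \eqref{mk}. The second follows from \eqref{c2}, \eqref{exp} and \eqref{ints}, because $\e\Lambda=\tO(1)$.
\end{proof}

\subsection{Translation of Spots}

\begin{Lemma}\label{trans}
Uniformly in $\Lambda\in\Sigma$, with $\ell=\log(1/\theta)$,
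\[
\frac4{3\e^2}\mathsf Mc=\big(2\tau\Lambda\ell\,\mathsf M-\J''(\xi)\big)\beta+o(1+|\Lambda|L)|\beta|+\tO(1+|\Lambda|)|\alpha| .
\]
\end{Lemma}
\begin{proof}
Call a quantity \emph{negligible} if it is $\e\,o(1+|\Lambda|L)|\beta|+\e\,\tO(1+|\Lambda|)|\alpha|$. This includes $O(\e|\Lambda||\beta|)$ and $\tO(\e\theta R^{-2})n$, and hence $\tO(\theta^2)n$.

By \eqref{mk}, $\m_l=\tO(\e|\alpha|+\e\theta n)$. Let $F$ be Lipschitz on $\overline\Omega$. Subtracting $F(\xi^\e_l)$ in the $l$-th chart and using \eqref{exp}, we obtain
\begin{equation}\label{mom}
\int_\Omega uhF=\sum_l\frac{M_l}{8\pi}\int\eta_lU(\beta_l\cdot Z)F+\tO(\e|\alpha|+\e\theta n)\|F\|_{W^{1,\infty}},
\qquad \int\eta UZ_jF=\frac\e2\int U\p_j(\eta F).
\end{equation}
Now expand $\int\p_i(\eta\rho h)=0$ as $I_1+I_2+I_3+I_4=0$, where
\begin{align*}
I_1&=\int\rho h(\p_i\eta+\eta\,\p_i\log K),& I_2&=\int\eta\rho(\p_ig+h\,\p_iW),\\
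I_3&=\int\eta\rho\,\p_i(\eta\,c_k\cdot Z),& I_4&=\int\eta(\rho h\,\p_iv+\rho\,\p_i\psi).
\end{align*}
The term $I_1$ is negligible by \eqref{mom}, \eqref{K} and parity.

By Lemma \ref{crude}, $\int_D\delta|\mathbf j|=\tO(\theta^2)n$. So, up to negligible terms, $I_2$ equals
\[
\int\mathbf j\cdot\nabla(\eta z_i)=-\int\eta z_i(\Lambda-f'(u))\rho(g+\psi).
\]
Here we used \eqref{proj} and $\int K\Phi_kz_i=0$. By \eqref{exp} and parity, the right side differs negligibly from
\[
-\int z_i(\Lambda-f'(U))U\beta_k\cdot Z=-4\pi\e\Lambda\beta_{ki}+\frac\e2\beta_{ki}\int f(U).
\]
Since $\int f(U)=0$, the term $I_2$ is negligible. Lemma \ref{profile} gives
\begin{equation}\label{I3}
I_3=\frac{16\pi}{3\e}\big(c_{ki}+\tO(\e)|c_k|\big).
\end{equation}

For $I_4$ we use $\rho=Av$ and $\rho h=A\psi+\tau\Lambda K\psi$. By \eqref{Q} and $\psi=G_\Lambda(uh)$,
\[
\frac{M_k}{8\pi}I_4=\int_\Omega uh\,(F_0+\tau\Lambda F_1),\qquad F_0=G_\Lambda(K^{-1}T_{ki}v),\quad F_1=G_\Lambda(\eta_k\p_iv).
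\]
By Lemma \ref{profile} and the resolvent identity, $F_0=G(K^{-1}T_{ki}V)+o(1)+O(|\Lambda|)$ in $W^{2,4}\subset C^{1,1/2}$, and the first term is bounded in this space. By \eqref{mom} and Lemma \ref{force}, up to negligible terms,
\begin{equation}\label{F0}
\int_\Omega uhF_0=\frac\e2\sum_{l,j}M_l\beta_{lj}\,\p_j\big[G(K^{-1}T_{ki}V)\big](\xi_l^\e)
=\frac\e2\sum_{l,j}\beta_{lj}Q_{ki}(V,\p_{lj}V)=\frac\e2\big(\J''(\xi)\beta\big)_{ki}.
\end{equation}

Since $\nabla v\lesssim1/\delta$, estimate \eqref{green} gives $F_1\lesssim R$ and $\nabla F_1=\tO(1)$. It also gives $\nabla F_1=O(1)$ on the support of $\eta_l$ for $l\ne k$. So in \eqref{mom} the other charts contribute $O(\e|\beta|)$. In the $k$-th chart let $\eta_R(z)=\eta(z/R)$. Using $UZ_j=-\Delta Z_j$ and integrating by parts, we get
\[
\int\eta UZ_jF_1=-\int\eta_RZ_j\Delta F_1+O(\e).
\]
On the support of $\eta_R$, Lemma \ref{profile} gives $-\Delta F_1=-\frac2\e Z_i+O(1/R)+\tO(\e/\delta)$. As $Z_j\lesssim\e/\delta$, the two error terms contribute $O(\e)$. Finally, $\int\eta_RZ_iZ_j$ is $4\pi\e^2\ell+O(\e^2)$ for $i=j$, and zero otherwise. Thus, up to negligible terms,
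\begin{equation}\label{F1}
\tau\Lambda\int_\Omega uhF_1=-\e\tau\Lambda\ell M_k\beta_{ki}.
\end{equation}
The lemma follows by inserting \eqref{I3}--\eqref{F1} into $I_1+I_2+I_3+I_4=0$ and solving for $c$.
\end{proof}

\section{Stability and Instability}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{profile}, $\nabla\J(\xi)=0$. If $\J''(\xi)$ is invertible, the same lemma gives $\xi^\e-\xi=O(\e^{1/2})$, and so
\begin{equation}\label{kap}
\kappa_k^\e=\kappa_k+O(\e^{1/2}).
\end{equation}
By Lemmas \ref{large} and \ref{grushin}, we must find the zeros of $\det\mathbb E$ in $\Sigma$. Lemmas \ref{mass} and \ref{trans} say that
\[
\mathbb E(\Lambda)=\begin{pmatrix}\operatorname{diag}(\mathcal D_k(\Lambda))+\tO(\e^{1/2})&\tO(\e^{1/2})\\[2pt]
\tO(1+|\Lambda|)&2\tau\Lambda\ell\,\mathsf M-\J''(\xi)+o(1+|\Lambda|L)\end{pmatrix}.
\]

\emph{The range $|\Lambda|\le1$.} Here $\ell=L+O(1)$ and the upper left block is $2aI+o(1)$. In the variable $\nu=2\tau L\Lambda$, its Schur complement is the holomorphic matrix
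\[
\nu\mathsf M-\J''(\xi)+o(1+|\nu|).
\]
So the zeros are bounded in $\nu$. They accumulate only at eigenvalues of $\mathsf M^{-1}\J''(\xi)$, and these are real. By Hurwitz's theorem, each positive eigenvalue attracts exactly as many zeros as its multiplicity. This gives \eqref{slow}. If $\J''(\xi)$ is invertible, there is no other zero in this range.

\emph{The range $|\Lambda|\ge1$.} Since $\ell\ge L/3$ in $\Sigma$, the lower right block is invertible, with inverse $O(|\Lambda|^{-1})$. Its Schur complement is
\begin{equation}\label{schur}
\operatorname{diag}(\mathcal D_k(\Lambda))+\tO(\e^{1/2}).
\end{equation}
In the variable $X=\e\sqrt L\,\Lambda$,
\[
\mathcal D_k=2a+\frac{\kappa_k^\e}{\sqrt L}X+\frac qLX^2,\qquad q=\frac L2+\frac14\log L-\frac12\log X+\mathrm{const},
\]
where the constant is real. In this range $|q|$ is comparable to $L$. Hence $|\mathcal D_k|\ge a$ unless $C^{-1}\le|X|\le C$. On compact subsets of $\mathbb C\setminus(-\infty,0]$ we have $\mathcal D_k\to2a+X^2/2$. Therefore $\mathcal D_k$ has simple zeros $X_k$ and $\overline{X_k}$ with $X_k\to2\mathrm i\sqrt a$, and throughout the range
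\begin{equation}\label{low}
|\mathcal D_k|\gtrsim\min\{1,|X-X_k|,|X-\overline{X_k}|\}.
\end{equation}
At $X_k$ we have $\Re q=(\frac12+o(1))L$ and $\Im q=-\frac\pi4+o(1)$. The imaginary part of the equation $\mathcal D_k=0$ thus gives
\begin{equation}\label{re}
\Re X_k=-(1+o(1))\frac{\kappa_k^\e}{\sqrt L}-(1+o(1))\frac{\pi\sqrt a}{2L}.
\end{equation}
Consider the discs of radius $\e^{1/4}$ around the points $X_k$ and $\overline{X_k}$. Outside them, \eqref{low} shows that the determinant of \eqref{schur} equals $(1+o(1))\prod_k\mathcal D_k$, which is not zero.

If $\kappa_k<0$, then by \eqref{re} the connected components of the union of the discs that contain $X_k$ and $\overline{X_k}$ lie in the open right half-plane. By Rouch\'e's theorem, each contains as many zeros of $\det\mathbb E$ as of $\prod_l\mathcal D_l$. This gives the eigenvalues \eqref{fast}. If $\J''(\xi)$ is invertible and $\kappa_k\ge0$, then \eqref{kap} and \eqref{re} give $\Re X_k\le-1/(CL)$. The corresponding discs then miss $\Sigma$. This proves (ii).

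\emph{Nonlinear stability.} The operator $\cL$ has a triangular elliptic principal part. It is therefore sectorial on $L^4(\Omega)^2$, with the Neumann subspace of $W^{2,4}(\Omega)^2$ as domain, and its resolvent is compact. The remainder in \eqref{P} is a bounded quadratic map from this domain to $L^4(\Omega)^2$. In this setting the principle of linearized stability \cite[Section 9.1]{Lu} states that the steady state is exponentially asymptotically stable if the spectrum lies in $\{\Re\Lambda<0\}$, and unstable if some eigenvalue has positive real part.

By Lemma \ref{earn}, an interior spot forces $\J''(\xi)$ to have a positive eigenvalue. The eigenvalues \eqref{slow} and \eqref{fast} were obtained without using nondegeneracy, so (i) follows. Assertion (iii) follows from (i) and (ii). \qed

\subsection{Proof of Theorem \ref{twothm}}

Use the variables $\hat u_j=8u_j/(3\e^2\bar u_j)$ and $\hat v_j=\chi_jv_j$. By (H2), each pair $(\hat u_j,\hat v_j)$ solves the first equation of \eqref{P}, and
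\[
\tau\hat v_{jt}=\Delta\hat v_j-\hat v_j+\sum_lp_{jl}\hat u_l,\qquad p_{jl}=\frac{a_{jl}\bar u_l}{a_{j1}\bar u_1+a_{j2}\bar u_2}.
\]
The rows of $(p_{jl})$ sum to one, so $\hat u_j=u$, $\hat v_j=v$ is a steady state. By (H1), the eigenvalues of $(p_{jl})$ are $1$ and $s=\det(p_{jl})\in(0,1)$. The linearization is therefore conjugate to $\cL_1\oplus\cL_s$. It suffices to show that $\cL_s$ has no eigenvalue with $\Re\Lambda\ge0$.

Such an eigenvalue lies in $\Sigma$ by Lemma \ref{large}. Since $s<1$, the operator $I-s\cK$ is invertible, modulo constants, on functions of mean zero. So \eqref{c1} gives $h_k=\frac{\m_k}{8\pi}h^s+\tO(\theta)n$ in $L^2(U\,dz)$, where $h^s$ has mean one and $h^s-s\cK h^s$ is constant. In particular $n\lesssim\max|\m_k|$. By \eqref{leg} and a direct computation,
\[
h^s=1+\frac{3s}{1-s}P_1-\frac{5s}{3-s}P_2+\cdots,\qquad \mu U=a\Big(1+\frac32P_1+\frac12P_2\Big).
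\]
The mean of $P_l^2$ is $1/(2l+1)$. Hence \eqref{c2}, with $b_k=0$, becomes
\[
\Big[\Lambda+a\Big(1+\frac{3s}{1-s}-\frac s{3-s}\Big)\Big]\m_k=\tO(\theta)n .
\]
The bracket has real part at least $a$. Thus $n=0$, a contradiction. \qed

\section{Discussion}

Theorem \ref{main} identifies two mechanisms of instability. On the slow time scale $\tau L$, perturbations of the positions grow along the positive directions of $\J''$. This excludes every interior spot, in agreement with the simulations of \cite{KWX2}. On the fast time scale $\e L$, a concave boundary amplifies the oscillation of mass and width. By Theorem \ref{exist}, this second condition is not implied by the first.

We have not treated degenerate local maxima of $\J$, domains with corners, or two-species systems without the balance condition (H2). In the last case the two densities may decay at different rates, and \eqref{disp} need not apply. The nonlinear fate of the oscillations \eqref{fast} remains open. So does the stability of interior spots for small chemical diffusivity, a different limit raised in \cite{KWX2}.

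\appendix
\section{Construction of Spots}\label{app}

We prove Theorem \ref{exist} by Schauder's fixed point theorem.

\emph{Step 1: the unknowns.} They are
\begin{itemize}
\item centers $\xi'$ in a small closed ball around $\xi$, and widths $d_k\e$ with $d_k\in[\frac12,2]$;
\item real triples $(w_k,t_k,c_k)$ as in Lemma \ref{sphere}, with $\|w_k\|_U+|t_k|+|c_k|\le\e^{3/4}$;
\item $\sigma_0\in L^2(\Omega)$ with norm at most $\e$, and $y\in C(\overline\Omega)$ with $C_0^{-1}\le y\le C_0$.
\end{itemize}
The charts and $\delta$ are centered at $\xi'$. In the $k$-th chart, $U$, $Z$, $\Pi$ and $\cK$ refer to width $d_k\e$. We regard $w_k$ as a function of $z/(d_k\e)$, so the unknowns form a closed convex subset of a fixed Banach space.

Let $\sigma=K^{-1}U(1+w_k)$ in $D_k$ and $\sigma=\sigma_0$ elsewhere. Put $v=G\sigma$ and $E=\e^2e^v$. As in Lemma \ref{profile}, $v-N*(K\sigma1_D)$ is bounded in $D$ and has bounded gradient on the support of $\eta$. Hence $E$ is comparable to $\e^2\delta^{-4}$, and
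\begin{equation}\label{E}
KE=p_kU\exp(\cK w_k+O(\delta))\quad\text{in }D_k,\qquad p_k:=E(\xi_k')/U(0),\qquad \log p_k=O(1).
\end{equation}
These bounds do not depend on $a$ or $C_0$. Choose $C_0$ so that $y_k:=e^{t_k}/p_k$ always lies in $[2/C_0,C_0/2]$.

\emph{Step 2: the density.} By Lemma \ref{hardy} and the Lax--Milgram theorem, there is a unique solution $(\hat y,b)$ of the Neumann problem
\[
-\nabla\cdot(E\nabla\hat y)=EF-\sum_kb_k\Phi_k,\qquad F:=f(Ey)/E=O(a),
\]
whose core averages are $y_k$. Let $\zeta=\hat y-\sum y_k\eta_k$ and $\Theta=\|F\|_{L^\infty}+\sum|y_k|$. Let $\varpi=\max(\delta,3\e)^\gamma$, which is constant on the cores. Test with $\varpi^2\zeta$ and apply Lemma \ref{hardy} to $\varpi\zeta$. For a small fixed $\gamma\in(0,\frac12)$ the terms containing $\nabla\varpi$ are absorbed. Since $\int_\Omega E\varpi^2\delta^2\lesssim\e^2$, we obtain
\[
\int_\Omega E\varpi^2\big(|\nabla\zeta|^2+\delta^{-2}\zeta^2\big)\lesssim\e^2\Theta^2 .
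\]
Testing with $\eta_k$ gives $b_k\lesssim\Theta$. Local boundedness estimates on balls of radius comparable to $\delta$ then give $\zeta\lesssim\Theta\delta^{2-\gamma}$.

Apply this separately to the two linear parts of $\hat y$. The part with $F=0$ equals $y_k+o(1)$ on the cores. By the maximum principle, it lies within $o(1)$ of $[2/C_0,C_0/2]$ everywhere. The part with all $y_k=0$ is $O(a)$. So $C_0^{-1}\le\hat y\le C_0$ if $a<a_0$ and $\e$ is small.

Put $\hat u=E\hat y$. By \eqref{E} and $\hat y=y_k+O(\delta)$, in $D_k$ we have
\[
K\hat u/U=1+\cK w_k+t_k+r_k,\qquad r_k=O(\delta)+\tO(\e^{3/2}).
\]
Set $\hat\sigma_0=\hat u$ outside the sets $D_k$, and $\hat\sigma_0=0$ inside them; this function is $O(\e^2)$. By Lemma \ref{sphere}, define new triples, of size $\tO(\e)$, through
\[
\hat w_k-\cK\hat w_k-\hat t_k-\hat c_k\cdot Z=r_k1_D .
\]

\emph{Step 3: the parameters.} Define
\[
\mathfrak b_k=\int\eta Kf(\hat u)-\int E\nabla\hat y\cdot\nabla\eta,\qquad
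\mathfrak f_{ki}=\frac{M_k}{8\pi}\int\eta K(\sigma-\hat u)\,\p_iv .
\]
By \eqref{ints}, $\mathfrak b_k=8\pi a(1-d_k^{-2})+o(1)$. By \eqref{Q}, the part of $\mathfrak f_{ki}$ containing $\sigma$ is $\frac12Q_{ki}(v,v)$. Since $v-V\to0$ in $L^2(\Omega)$ and in $H^2$ on the annuli, this part is $\p_{ki}\J(\xi')+o(1)$. The other part is $o(1)$, because $\hat u\,\p_iv=\p_i\hat u-E\p_i\hat y$, $\p_i(\eta K)=O(\delta)$ and $\int_\Omega E|\nabla\hat y|\lesssim\e^{1-\gamma}$. These estimates are uniform in the unknowns. Hence the values
\[
\hat d_k^{-2}=d_k^{-2}+\frac{\mathfrak b_k}{8\pi a},\qquad \hat\xi=\xi'-\J''(\xi)^{-1}\mathfrak f
\]
lie in the prescribed ranges for small $\e$.

\emph{Step 4: the fixed point.} For fixed $\e$, the map to the hatted variables is continuous. It is compact, because $v$, $\hat y$ and $\cK w_k|_D$ are bounded in H\"older norms. So it has a fixed point.

At the fixed point, $b_k=\mathfrak b_k=0$ and $\mathfrak f=0$. Also $\sigma=\hat u$ outside the sets $D_k$, and $K(\sigma-\hat u)=U\,c_k\cdot Z$ in $D_k$. Integrating by parts and using \eqref{E}, we get
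\[
0=\int\eta U(c_k\cdot Z)\,\p_iv=-\frac{16\pi}{3d_k\e}\big(c_{ki}+o(|c_k|)\big).
\]
Thus $c=0$ and $u:=\sigma=Ey$. Since $E\nabla y=\nabla u-u\nabla v$, the pair $(u,v)$ is a steady state of \eqref{P}. It is smooth by elliptic regularity, and it satisfies \eqref{spot}. Finally $\nabla\J(\xi')=o(1)$, so $\xi'\to\xi$.

\emph{Step 5: examples.} Take one boundary spot, and let $\Omega_0$ be a disc or an annulus. Parametrize one boundary circle by the angle $\phi$. Along this circle $H(\xi,\xi)$ is constant. Move the circle in the direction $\mathbf n$ by $t\zeta(\phi)$, where $\zeta$ vanishes near $\phi=0$. For $\xi$ at an angle $\phi_\xi$ near $0$, the function $H(\xi,\xi)$ is smooth in $(t,\phi_\xi)$, and Hadamard's formula gives
\[
\p_t|_{t=0}H(\xi,\xi)=-\int_{\p\Omega_0}\big(|\nabla G(\cdot,\xi)|^2+G(\cdot,\xi)^2\big)\zeta
=-\int\mathcal E(\phi-\phi_\xi)\zeta(\phi)\,d\phi .
\]
Here $\mathcal E$ is even, smooth away from $0$, and tends to $+\infty$ at $0$. It cannot be concave to the right of $0$, so $\mathcal E''>0$ on some interval. Choose a smooth, even, nonzero $\zeta\ge0$ supported in this interval and its mirror image. For small $t>0$, the point $\phi_\xi=0$ is then a nondegenerate local maximum of $\J$.

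Starting from the disc, we obtain a strictly convex domain, and the spot is stable by Theorem \ref{main}(iii). Starting from the inner circle of the annulus, the curvature at the spot is negative. By Theorem \ref{main}(ii), this spot has exactly two unstable eigenvalues, given by \eqref{fast}. \qed

\end{document}
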